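\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{caution}[theorem]{Cautionary Example}
\newcommand{\F}{\mathcal F}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\head}[1]{\begin{center}\textbf{#1}\end{center}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\head{SPARSE SYSTEMS OF PARAMETERS BY INDUCTION}

\begin{quote}
\textbf{Abstract:} Eisenbud and Sturmfels showed that polynomials whose initial terms generate an ideal of codimension $c$ can be divided into $c$ disjoint blocks, in such a way that general linear combinations, one from each block, form a system of parameters. We give a short proof of their theorem. With indeterminate coefficients, it comes down to one strict inclusion of prime ideals, obtained by dropping a single indeterminate. A substitution then gives the result for almost all coefficients in the ground field.
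\end{quote}

\head{Introduction}

\noindent Let $\F$ be a finite family of nonzero polynomials lying in a proper ideal of $S=k[x_1,\dots,x_m]$, where $k$ is a field. To find a sparse system of parameters in the ideal $(\F)$, one tries to split $\F$ into blocks $\F_1,\dots,\F_c$ so that the polynomials
\[
f_i=\sum_{f\in\F_i} r_f\,f\qquad (r_f\in k,\quad i=1,\dots,c) \tag{$*$}
\]
generate an ideal of codimension $c$. The main theorem of [Eisenbud-Sturmfels 1994], numbered 1.3 there, says that this is possible when the initial terms of $\F$ generate an ideal of codimension $c$. Any partition will do in which the initial terms of each block share a variable.

The original proof, the only one we know of, first verifies a codimension inequality for each of the $2^c$ unions of blocks. It then forms the incidence variety of points and coefficients, stratifies the space of points according to which blocks vanish, and counts dimensions over each stratum. Finally it projects to the space of coefficients and applies the theorem on the dimension of a general fiber.

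In Section 1 we prove the theorem without the stratification and without computing the dimension of any fiber. Take the coefficients to be indeterminates, and consider a prime containing the $c$ combinations. Either it contains $\F$, or it properly contains a prime that contains $c-1$ of them. Induction on $c$ does the rest. In Section 2 we note that the same argument yields the criterion on which the original proof was built.

From Eisenbud and Sturmfels we keep the construction of the partition, the use of indeterminate coefficients, and the idea of trading a block for its common variable. Contracting a prime and extending it back is a standard device in work with generic elements; see for example [Hochster 1973]. Our contribution is the induction, in which the prime decides which block to omit. Two related papers use other methods. [Bender-Spaenlehauer 2023] treats generic systems with prescribed monomial supports by decomposing into torus orbits. [Tsakiris 2026] treats general combinations of all the generators of an ideal by prime avoidance and specialization of Gr\"obner bases.

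Throughout, $k$ is infinite and a term order on $S$ is fixed. We write $\ini(f)$ for the initial term of $f$, and $\ini(\F)$ for the family of these terms. Families may have repeated members, each with its own coefficient. ``Almost all'' means all outside the zero set of a nonzero polynomial.

\section{Systems of parameters from a partition}

\head{Why coprime initial terms are not available}

\noindent One might hope to show that the $f_i$ have pairwise coprime initial terms. A small example rules this out.

\begin{caution}\label{ex}
The blocks $\F_1=\{x_1x_3,x_1x_4\}$ and $\F_2=\{x_2x_3,x_2x_4\}$ together generate an ideal of codimension $2$, and
\[
f_1=x_1(r_1x_3+r_2x_4),\qquad f_2=x_2(r_3x_3+r_4x_4).
\]
For nonzero coefficients, $\ini(f_1)$ and $\ini(f_2)$ have a common factor in every term order. Nevertheless $\codim(f_1,f_2)=2$ exactly when $r_1r_4-r_2r_3\ne0$. This determinant appears when a variable is eliminated:
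\[
r_4x_2f_1-r_2x_1f_2=(r_1r_4-r_2r_3)\,x_1x_2x_3 .
\]
The conditions on the coefficients will arise in the same way in general. \qed
\end{caution}

\head{The theorem and its generic form}

\begin{theorem}[Eisenbud-Sturmfels]\label{main}
Assume that the ideal $(\ini(\F))$ has codimension $c$.
\begin{itemize}
\item[(a)] One can partition $\F$ into blocks $\F_1,\dots,\F_c$ so that the initial terms in each block share a variable.
\item[(b)] For every partition of this kind, $\codim(f_1,\dots,f_c)=c$ for almost all choices of the coefficients in $(*)$.
\item[(c)] Statement (b) remains true if each $f$ is replaced by $u_ff$, where $u_f$ is any factor of $\ini(f)$, or even of a power of $\ini(f)$.
\end{itemize}
\end{theorem}

Say that a set $Z$ of variables \emph{covers} a collection of polynomials if every nonzero member involves a variable from $Z$. Thus $Z$ fails to cover an ideal exactly when the variables of $Z$ can be eliminated from it, leaving a nonzero polynomial. A monomial ideal has the same covers as any set of monomials generating it.

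We use three textbook facts about a proper ideal $I$ in a polynomial ring over a field.
\begin{itemize}
\item[(A)] \emph{The codimension of $I$ is the least size of a cover of $I$.} Equivalently, the dimension of the quotient ring is the largest number of variables that are algebraically independent modulo $I$ [Kemper 2011, Theorem 5.9 and Proposition 5.10].
\item[(B)] \emph{$I$ and its initial ideal have the same codimension} [Bruns-Conca-Raicu-Varbaro 2022, Proposition 1.6.2]. We need only the consequence $\codim(\F)\ge\codim(\ini(\F))$, which the original proof also uses.
\item[(C)] \emph{If $I$ has $c$ generators, then $\codim I\le c$} (Krull's height theorem).
\end{itemize}

We deduce the theorem from its counterpart for indeterminate coefficients. Let $T$ be a polynomial ring over $S$ whose finitely many new variables include a separate variable $t_f$ for each member $f$ of $\F$, and put
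\[
g_i=\sum_{f\in\F_i}t_f\,f\ \in\ T .
\]

\begin{proposition}\label{gen}
Let $\F$ be partitioned into blocks $\F_1,\dots,\F_c$. Assume that the initial terms in each block share a variable, and that $\ini(\F)$ has no cover by fewer than $c$ variables. Then every prime $P\subset T$ containing $g_1,\dots,g_c$ has codimension at least $c$.
\end{proposition}

\head{Proofs}

\begin{proof}[Proof of Proposition \ref{gen}]
We use induction on $c$, the case $c=0$ being trivial. The hypotheses hold, with $c-1$ in place of $c$, when any one block is omitted. Indeed, a cover of the remaining initial terms becomes a cover of $\ini(\F)$ once we add the common variable of the omitted block.

If $P$ contains $\F$, then $\codim(P\cap S)\ge c$ by (A) and (B). A chain of primes in $S$ extends to a chain of primes in $T$, so $\codim P\ge c$.

Otherwise some member $f$ of some block $\F_i$ lies outside $P$. Write $T=T'[t_f]$, where $T'$ is the polynomial ring in all the other variables, and set
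\[
P'=(P\cap T')[t_f].
\]
This is a prime contained in $P$. It contains every $g_j$ with $j\ne i$, since these do not involve $t_f$. It does not contain $g_i$, since the coefficient of $t_f$ in $g_i$ is $f\notin P$. Hence $P'\subsetneq P$, and by induction $\codim P>\codim P'\ge c-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) By (A), a smallest cover of $\ini(\F)$ consists of $c$ variables $z_1,\dots,z_c$. Put each $f$ into one block $\F_i$ for which $z_i$ divides $\ini(f)$. No block is empty, because the cover is smallest.

(b) By (A) the proposition applies, and gives $\codim(g_1,\dots,g_c)\ge c$ in $T=k[x,t]$. Let $Z$ be any set of fewer than $c$ of the variables $x_j$. By (A) there is a nonzero $p_Z(x,t)\in(g_1,\dots,g_c)$ involving no variable of $Z$. Regard $p_Z$ as a polynomial in $x$, and let $h_Z\in k[t]$ be one of its nonzero coefficients.

Now substitute $t_f=r_f$, where $r$ is any point at which $\prod_Z h_Z$ does not vanish. Each $p_Z(x,r)$ is a nonzero element of $(f_1,\dots,f_c)$ involving no variable of $Z$. So this ideal has no cover by fewer than $c$ variables. It is proper, being contained in $(\F)$, and its codimension is therefore $c$ by (A) and (C).

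(c) The terms $\ini(u_ff)=u_f\ini(f)$ and $\ini(f)$ involve the same variables. So the covers and the common variables are unchanged, and (b) applies to the family of products $u_ff$.
\end{proof}

\section{Setwise systems of parameters}

The proof is now complete. We end by recovering Proposition 1.4 of [Eisenbud-Sturmfels 1994], which we have not used.

\begin{corollary}
Let $\F$ be partitioned into blocks $\F_1,\dots,\F_c$ such that, for every $j$, the union of any $j$ blocks generates an ideal of codimension at least $j$. Then $\codim(f_1,\dots,f_c)=c$ for almost all choices of the coefficients in $(*)$.
\end{corollary}

Since repeated members are allowed, this includes the case of overlapping sets of polynomials.

\begin{proof}
The induction in Proposition \ref{gen} needs only two properties of its hypotheses: they survive the omission of a block, and they imply $\codim(\F)\ge c$. The present hypothesis has both, so $\codim(g_1,\dots,g_c)\ge c$. The substitution in the proof of Theorem \ref{main}(b) then applies unchanged.
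\end{proof}

\head{References}

\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{5pt}

M.~Bender and P.-J.~Spaenlehauer: Dimension results for extremal-generic polynomial systems over complete toric varieties, arXiv:2305.07439 (2023).

W.~Bruns, A.~Conca, C.~Raicu, and M.~Varbaro: \textsl{Determinants, Gr\"obner Bases and Cohomology}, Springer, 2022.

D.~Eisenbud and B.~Sturmfels: Finding sparse systems of parameters, \textsl{J.~Pure Appl.~Algebra} \textbf{94} (1994) 143--157; arXiv:alg-geom/9305010.

M.~Hochster: Properties of Noetherian rings stable under general grade reduction, \textsl{Arch.~Math.} \textbf{24} (1973) 393--396.

G.~Kemper: \textsl{A Course in Commutative Algebra}, Graduate Texts in Mathematics 256, Springer, 2011.

M.~C.~Tsakiris: Some remarks on regular sequences and complete intersections, arXiv:2610.15261 (2026).

\endgroup

\end{document}
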